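\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\torus}{{\mathbb T}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\arrows}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf The volume of a higher differentiable stack}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weinstein attached a volume to the stack presented by a proper Lie
groupoid with an invariant density. We remove both the hypothesis of
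properness and the restriction to 1-groupoids. Every nonnegative Borel
density on the stack presented by any Lie $n$-groupoid has a Morita
invariant volume, obtained by applying Weinstein's formula recursively.
This volume is the only extension of the Lebesgue integral which
satisfies two Fubini inequalities. It is equal to the integral over the
orbit space of the alternating product of the volumes of the homotopy
groups. For a Lie groupoid with a continuous density, it is carried by
the points with closed orbit and compact isotropy.
\end{abstract}

\section{Introduction}

Baez and Dolan \cite{BD} count a finite groupoid by weighting each orbit
with the reciprocal of the order of its isotropy group. More generally,
to a space $X$ whose homotopy is finite in total they assign the
cardinality
\begin{equation}\label{eq:bd}
\#X=\sum_{x\in\pi_0X}\ \prod_{k\geq 1}\#\pi_k(X,x)^{(-1)^k}.
\end{equation}

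Weinstein \cite{W} found the smooth counterpart of the groupoid case.
Let $G\arrows G_0$ be a Lie groupoid with structure maps $l,r:G\to G_0$
and Lie algebroid $A$. Let $a$ be a positive density on the fibres of
$A$, with right-invariant extension $a_r$, and let $b$ be a density on
$G_0$ such that $\lambda=a^{-1}b$ is an invariant section of the line
bundle of \cite{ELW}.\footnote{We use nonnegative densities in place of
forms, so that no orientations are needed. A signed density is treated by
taking its positive and negative parts.} The main theorem of \cite{W}
(Theorem 3.2 there) says that, for compact $G$,
\begin{equation}\label{eq:weinstein}
\int_{y\in G_0}\Big(\int_{r^{-1}(y)}a_r\Big)^{-1}b
=\int_{x\in G_0/G}\vol_\alpha(G_x)^{-1}\beta ,
\end{equation}
where $\lambda=\alpha^{-1}\beta$ is factored into densities on the
isotropy algebras and normal to the orbits, and that this number is a
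Morita invariant of $(G,\lambda)$. For proper groupoids, the right hand
side is taken as the definition of the volume of $G_0//G$.

The theory was carried further by Crainic and Mestre \cite{CM}. They
define transverse measures for any Lie groupoid, as functionals on a
space of compactly supported test functions, and prove their Morita
invariance. In the proper case they identify these with Radon measures on
$G_0/G$, recover Weinstein's volume, and settle his conjecture on Poisson
manifolds; see also \cite{CFM}. The measure on the orbit space, and hence
the total volume, is obtained there for proper 1-groupoids.

In this paper we extend all the assertions of Weinstein's theorem to
arbitrary Lie $n$-groupoids, with no hypothesis of compactness,
properness or regularity. The starting point is that the left hand side
of (\ref{eq:weinstein}) is correct for {\em every} Lie groupoid, provided
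that $b$ has finite total mass. This can always be arranged by
multiplying $a$ and $b$ by the same function. In this form the formula
can be iterated. If $p:U\to X$ is an atlas of a higher stack, its fibres
$U_x$ are stacks of lower level, and we will show (Theorem
\ref{thm:main}) that
\[
\int_X\lambda=\int_{u\in U}\Big(\int_{U_{p(u)}}a\Big)^{-1}a\lambda
\]
is independent of all choices.

This definition is forced by monotonicity. Suppose that the fibres of a
submersion $X\to Y$ have volume at most $1$ (or at least $1$). We prove
that the volume of $X$ is then at most (or at least) that of $Y$, and
that no other extension of the Lebesgue integral has this property
(Theorem \ref{thm:fubini}). It follows that the Fubini formula holds
whenever it does not involve $0/0$ or $\infty/\infty$, and examples show
that this exception is necessary. As an application, spans of stacks give
linear operators which compose correctly. Such a smooth version of
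degroupoidification \cite{BHW} was proposed as the next step in the
introduction of \cite{W}.

The right hand side of (\ref{eq:weinstein}) becomes
\[
\int_{x\in|X|}\ \prod_{k\geq1}\vol_{\alpha_k}\big(\pi_k(X,x)\big)^{(-1)^k}\beta ,
\]
which also contains (\ref{eq:bd}). The orbit space $|X|$ and the groups
$\pi_k$ may be non-Hausdorff, and several factors may be $0$ or $\infty$.
Theorem \ref{thm:orbit} gives the formula a meaning, and proves it, in
all cases. In the last section we return to Lie groupoids and determine
the points which carry the volume.

Several of our tools come from the ergodic theory of groups and
groupoids. For a 1-groupoid, the supremum in Proposition
\ref{prop:cutoff} is the one used by Connes \cite{C} to integrate against
a transverse measure, and the densities which attain it are measurable
versions of the cutoff functions of \cite{Tu,CM}. The division of the
orbits according to whether $\int a_r$ is finite is the Hopf
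decomposition \cite{K,AP}. The identity (\ref{eq:exchange}) is a form of
the mass transport principle, and Lemma \ref{lem:marker} is the usual
marker argument \cite{KeM}. In algebraic geometry, Balwe \cite{B} has
constructed $p$-adic and motivic measures on Artin $n$-stacks, and
push-forwards of densities on 1-stacks over local fields are used in
\cite{KP}. We know of no earlier construction of a volume for higher
differentiable stacks.

\section{The finite case and a provisional definition}

Let $X$ be as in (\ref{eq:bd}), and let $p:U\to X$ be a map from a finite
set which meets every component. The homotopy fibre $U_x$ consists of
copies of the loop space $\Omega_x$, one for each point of $U$ in the
component of $x$. Since $\#\Omega_x$ is the reciprocal of the weight of
$x$ in (\ref{eq:bd}), we have
\[
\#X=\sum_{u\in U}(\#U_{p(u)})^{-1}.
\]
The homotopy groups of the fibres stop one degree earlier than those of
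$X$, so this identity determines cardinality recursively. Higher
differentiable stacks are defined by a recursion of the same shape, which
we now recall.

Manifolds will be second countable. They may have components of different
dimensions and need not be Hausdorff. We work with sheaves of
$\infty$-groupoids on the site of manifolds, and all fibre products are
taken in the homotopy sense. A {\bf stack of level $0$} is a manifold, and
a {\bf submersion of level $0$} is a map whose pull-back to every manifold
is a submersion of manifolds. A sheaf $X$ is a {\bf stack of level $n$} if
it receives a locally surjective submersion $U\to X$ of level $n-1$ from a
manifold. A map $X\to Y$ is a {\bf submersion of level $n$} if, for every
manifold $S\to Y$, the sheaf $X\times_YS$ receives such a map from a
manifold $U$ for which $U\to S$ is a submersion. Level $n$ implies level
$n+1$. A {\bf stack} or {\bf submersion} is one of some finite level, and
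an {\bf atlas} is a locally surjective submersion from a manifold. A
point of $X$ is a map $\pt\to X$, and $X_y$ denotes the fibre of $X\to Y$
over a point $y$.

We use the following standard facts. See \cite{S,TV,P} for the general
theory and \cite{N,Z,CZ} for the smooth setting.
\begin{enumerate}
\item[(S1)] Submersions of level $n$ are stable under composition and base
change, and $X$ has level $n$ exactly when $X\to\pt$ is a submersion of
level $n$. If $X$ has level $n\geq1$, every submersion from a manifold to
$X$ has level $n-1$.
\item[(S2)] A submersion $f$ of level $n$ has a relative tangent complex
$T_f$, which is locally a complex of vector bundles in degrees
$-n,\dots,0$. It is compatible with base change, and compositions give
exact triangles $T_f\to T_{gf}\to f^*T_g$. Write $T_X$ for $T_{X\to\pt}$,
and $\frakh_k(x)$ for its cohomology in degree $-k$ at the point $x$. A
map of stacks is a submersion exactly when it is surjective on $\frakh_0$
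at every point.
\item[(S3)] A Lie $n$-groupoid presents a stack of level $n$, with its
manifold of objects as an atlas, and Morita equivalences induce
equivalences of stacks. For a Lie groupoid, the tangent complex is the
anchor $A\to TG_0$.
\end{enumerate}

The {\bf orbit space} $|X|$ is the set of isomorphism classes of points,
with the quotient topology from an atlas. We call a subset {\bf Borel} or
{\bf null} if its preimage in an atlas is Borel or Lebesgue null. Any two
atlases are covered by a third through surjective submersions, so the
choice of atlas is immaterial. Given a submersion $X\to Y$, take an atlas
$V$ of $Y$ and an atlas $U$ of $X\times_YV$. The ordinary Fubini theorem
for $U\to V$ then gives:
\begin{enumerate}
\item[(S4)] Preimages of null sets under submersions are null. A Borel
subset of $|X|$ is null exactly when its preimage in $|X_y|$ is null for
almost every $y$.
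\end{enumerate}

Let $D(E)$ be the line of densities on a vector space $E$. Taking
alternating tensor products of these lines \cite{KnM} turns $T_f$ into a
line bundle $D_f$. There are positive isomorphisms
$D_{gf}\cong D_f\otimes f^*D_g$, compatible with base change and
composition, and
\[
D_X(x)\cong D(\frakh_0(x))\otimes D(\frakh_1(x))^{-1}\otimes
D(\frakh_2(x))\otimes\cdots .
\]
A {\bf density along $f:X\to Y$} assigns to each point $x$ of $X$ a
nonnegative element of $D_f(x)$, compatibly with isomorphisms of points,
in such a way that its pull-back to an atlas is Borel. For $Y=\pt$ we speak
of a {\bf density on $X$}. On $G_0//G$, this is an invariant section
$\lambda$ as in the introduction. Densities along $f$ and $g$ multiply to
give a density along $gf$, and restrict to densities on the fibres. We
omit pull-backs from the notation.

When the source of a submersion is a manifold there is no invariance
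condition, so positive densities exist and may be rescaled at will. If
$\theta$ is a density along a submersion $U\to M$ of manifolds, there is a
positive Borel function $h$ for which $h\theta$ has integral at most $1$
over every fibre. To see this, cut $U$ into countably many Borel pieces,
each lying in a bounded box of a submersion chart and having $\theta$
bounded on it, and let $h$ be a small constant on each piece.

Throughout, $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$.

\begin{dfn}\label{def:first}
Let $\lambda$ be a density on a stack $X$. An atlas $p:U\to X$ and a
positive density $a$ along $p$ form an {\bf admissible pair} if
$\int_Ua\lambda<\infty$. Starting from the Lebesgue integral in level
$0$, we put, by recursion on the level,
\begin{equation}\label{eq:def}
\int_X\lambda=\int_U\frac{a\lambda}{p_!a},\qquad\mbox{where}\quad
(p_!a)(x)=\int_{U_x}a .
\end{equation}
\end{dfn}

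By the preceding remark, every atlas is part of an admissible pair. We
have yet to show that the integrand is measurable and that the result
does not depend on the pair.

\section{Morita invariance}

For a density $\alpha$ along any submersion $f:X\to Y$, we write
$(f_!\alpha)(y)=\int_{X_y}\alpha$. The proof of invariance in level $n$
uses a Fubini theorem in level $n-1$, so we prove the two together.

\begin{thm}\label{thm:main}
Let $X$ be a stack of level $n$, and let $\lambda$ be a density on $X$.
\begin{enumerate}
\item The integral (\ref{eq:def}) is defined and is independent of the
admissible pair and of $n$. In particular, it is preserved by
equivalences of stacks, and so by Morita equivalences of Lie
$n$-groupoids.
\item The measure $\mu_\lambda=(p_!a)^{-1}p_*(a\lambda)$ on $|X|$ is
independent of the admissible pair, and $\int_Xh\lambda=\int
h\,d\mu_\lambda$ for all Borel functions $h:|X|\to[0,\infty)$.
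\item If $f:X\to M$ is a submersion to a manifold, $\alpha$ is a density
along $f$, and $\beta$ is a density on $M$, then $f_!\alpha$ is Borel and
$\int_X\alpha\beta=\int_M(f_!\alpha)\beta$.
\end{enumerate}
\end{thm}

\pf
In level $0$ this is Tonelli's theorem. Suppose that the theorem holds in
level $n-1$. Let $p:U\to X$ and $p':U'\to X$ be atlases, with densities
$a$ and $a'$ along them. By (S1), their fibres and the stack
$W=U\times_XU'$ have level $n-1$. Hence $\phi=p_!a$ and $\phi'=p'_!a'$ are
well defined functions from $|X|$ to $[0,\infty]$. They are Borel, by part
3 for the two projections of $W$. For a Borel set $E\subseteq|X|$, we use
part 3 to integrate $1_Eaa'\lambda$ over $W$ in two ways, and obtain
\begin{equation}\label{eq:exchange}
\int_U1_E\,\phi'\,a\lambda=\int_W1_E\,aa'\lambda=\int_{U'}1_E\,\phi\,a'\lambda .
\end{equation}
In other words, the measures $\nu=p_*(a\lambda)$ and
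$\nu'=p'_*(a'\lambda)$ satisfy $\phi'\nu=\phi\nu'$.

Now let $(p,a)$ be admissible. Then $\nu$ is finite, and $\nu(E)=0$
exactly when $E\cap\{\lambda>0\}$ is null. The measure $\nu'$ is a
countable sum of finite measures which vanish on such sets, so it has a
Radon--Nikodym derivative $\rho:|X|\to[0,\infty]$ with respect to $\nu$.
Thus $\phi'\nu=\phi\rho\nu$, and since $\nu$ is finite we have
\begin{equation}\label{eq:key}
\nu'=\rho\nu,\qquad \phi'=\phi\rho\quad\mbox{$\nu$-almost everywhere.}
\end{equation}
So far $a'$ has been arbitrary. If $(p',a')$ is also admissible, then
$0<\rho<\infty$ almost everywhere, and (\ref{eq:key}) gives
$\nu'/\phi'=\nu/\phi$, including on the sets where $\phi$ is $0$ or
$\infty$. This proves that $\mu_\lambda$ and its total mass (\ref{eq:def})
are independent of the pair.

If $X$ also has level $n-1\geq1$, the integrals over the fibres of $p$
agree in the two levels by induction, so the integrals over $X$ agree too.
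If $X$ is a manifold, the identity atlas gives the Lebesgue integral. The
formula in part 2 follows by taking a pair which is admissible for both
$\lambda$ and $h\lambda$.

For part 3, choose a positive $a$ such that $a\alpha\beta$ has finite
integral over $U$, and $a\alpha$ has finite integral over each fibre $U_m$
of the submersion $fp$. The map $U_m\to X_m$ is an atlas whose fibres are
fibres of $p$. Therefore
\[
(f_!\alpha)(m)=\int_{U_m}\frac{a\alpha}{\phi},\qquad
\int_X\alpha\beta=\int_U\frac{a\alpha\beta}{\phi},
\]
and Tonelli's theorem for $U\to M$ completes the proof.
\qed

Fibre integration commutes with base change by its definition. Changing
base to an atlas, we see that $f_!\alpha$ is Borel for every submersion
$f$.

\begin{dfn}
The {\bf volume} of $(X,\lambda)$ is $\int_X\lambda=\mu_\lambda(|X|)$. The
density $\lambda$ is {\bf tame} if $0<p_!a<\infty$ almost everywhere on
$\{\lambda>0\}$ for one, and hence by (\ref{eq:key}) for every, admissible
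pair.
\end{dfn}

For tame $\lambda$, (\ref{eq:key}) says that
$\int p'_!a'\,d\mu_\lambda=\int_{U'}a'\lambda$ for every $a'$. This is the
property which determines the measure on the orbit space of a proper Lie
groupoid in \cite{CM}, so our volume extends those of \cite{W} and
\cite{CM}. Without tameness, we have the following two-sided description.

\begin{prop}\label{prop:cutoff}
For any atlas $p:U\to X$,
\[
\sup\Big\{\int_Ua'\lambda\ :\ p_!a'\leq1\Big\}=\int_X\lambda=
\inf\Big\{\int_Ua'\lambda\ :\ p_!a'\geq1\Big\}.
\]
Here $a'$ ranges over densities along $p$, the constraints are imposed
almost everywhere on $\{\lambda>0\}$, and $\inf\emptyset=\infty$. The
supremum is unchanged if its constraint is imposed everywhere.
\end{prop}

\pf
Let $(p,a)$ be admissible, and use (\ref{eq:key}). If $\phi\rho\leq1$,
then $\rho\leq1/\phi$, so $\int_Ua'\lambda\leq\int_X\lambda$. If
$\phi\rho\geq1$, then $\rho\geq1/\phi$, which gives the opposite
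inequality.

The densities $a_j=a/\max(\phi,1/j)$ satisfy $p_!a_j\leq1$ everywhere, and
$\int_Ua_j\lambda$ increases to $\int_X\lambda$. If $\int_X\lambda$ is
finite, then $\phi>0$ almost everywhere for $\nu$. Put
$a^\eps=(\eps+1/\phi)a$ where $\phi>0$, and $a^\eps=0$ elsewhere. Then
$p_!a^\eps\geq1$ where $\phi>0$, and
$\int_Ua^\eps\lambda=\int_X\lambda+\eps\nu(|X|)$.
\qed

\section{The Fubini theorem}

We now allow the base of a submersion to be a stack. Some care is needed.
For instance, $B\integers$ has volume $0$, while its atlas $\pt$ has
volume $1$. The statement which holds without exception is a pair of
inequalities, each of which is proved from the other in lower level.

\begin{thm}\label{thm:fubini}
Let $f:X\to Y$ be a submersion of stacks, $\alpha$ a density along $f$,
and $\lambda$ a density on $Y$.
\begin{enumerate}
\item If $f_!\alpha\leq1$ almost everywhere on $\{\lambda>0\}$, then
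$\int_X\alpha\lambda\leq\int_Y\lambda$.
\item If $f_!\alpha\geq1$ almost everywhere on $\{\lambda>0\}$, then
$\int_X\alpha\lambda\geq\int_Y\lambda$.
\end{enumerate}
Moreover, the volume is the only $[0,\infty]$-valued equivalence invariant
of stacks with densities which has these two properties and agrees with
the Lebesgue integral on manifolds.
\end{thm}

\pf
We use induction on a common level $n$ for $X$ and $Y$, the case $n=0$
being Tonelli's theorem. Choose atlases $q:V\to Y$ and
$s:U\to Z=X\times_YV$. The composite $p:U\to X$ is an atlas. The map
$U\to V$ is a submersion of manifolds, whose fibre $U_v$ is an atlas of
$Z_v=X_{q(v)}$. For a point $x$ of $X$ over $y$, the map
\begin{equation}\label{eq:lower}
U_x\longrightarrow Z_x=V_y
\end{equation}
is a base change of $s$ between stacks of level $n-1$, so the induction
hypothesis applies to it.

Choose a positive density $c$ along $s$ with $\int_{U_v}c\alpha\leq1$ for
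all $v$. Put $\gamma=s_!c$ and $\psi=f_!\alpha$. By Definition
\ref{def:first},
\begin{equation}\label{eq:psi}
\psi(q(v))=\int_{U_v}c\alpha/\gamma .
\end{equation}

To prove part 2, let $a$ be a density along $q$ with $q_!a\leq1$
everywhere, and put $c_j=c/\max(\gamma,1/j)$. Since $s_!c_j\leq1$, part 1
for (\ref{eq:lower}) gives $p_!(c_ja)\leq1$. By Proposition
\ref{prop:cutoff},
\[
\int_X\alpha\lambda\geq\int_Uc_ja\,\alpha\lambda
=\int_V\Big(\int_{U_v}c_j\alpha\Big)a\lambda .
\]
By (\ref{eq:psi}), the right hand side increases to $\int_V\psi
a\lambda$, which is at least $\int_Va\lambda$. Taking the supremum over
$a$ gives part 2.

To prove part 1, we may suppose that $\int_Y\lambda<\infty$. Let
$q_!a\geq1$ almost everywhere on $\{\lambda>0\}$. Put
$c^\eps=(\eps+1/\gamma)c$ where $\gamma>0$, and $c^\eps=0$ elsewhere, so
that $s_!c^\eps\geq1$ where $\gamma>0$. Since (\ref{eq:psi}) is finite
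almost everywhere on $\{\lambda>0\}$, the set
$\{\gamma=0,\ \alpha\lambda>0\}$ is null in $|Z|$. Apply (S4) to $Z\to X$
and to $f$. For almost every $x$ at which $\alpha\lambda>0$, we find that
$s_!c^\eps\geq1$ almost everywhere on $V_y$ and that $(q_!a)(y)\geq1$.
Part 2 for (\ref{eq:lower}) gives $p_!(c^\eps a)(x)\geq1$ for these $x$.
By Proposition \ref{prop:cutoff} and (\ref{eq:psi}),
\[
\int_X\alpha\lambda\leq\int_Uc^\eps a\,\alpha\lambda
\leq\int_V(\psi+\eps)a\lambda\leq(1+\eps)\int_Va\lambda .
\]
Letting $\eps\to0$ and taking the infimum over $a$ gives part 1.

Finally, suppose that another invariant with the stated properties agrees
with the volume in level $n-1$. Its fibre integrals along an atlas of a
stack of level $n$ are then the same as ours. Applied to that atlas, parts
1 and 2 place the invariant between the supremum and the infimum of
Proposition \ref{prop:cutoff}, which are equal.
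\qed

\begin{cor}\label{cor:fubini}
In the same situation, let $(q,a)$ be admissible for $\lambda$. Suppose
that, almost everywhere on $\{\lambda>0\}$, the quotient $f_!\alpha/q_!a$
is neither $0/0$ nor $\infty/\infty$. Then
\[
\int_X\alpha\lambda=\int_{|Y|}f_!\alpha\ d\mu_\lambda .
\]
In particular, this holds for all $f$ and $\alpha$ if $\lambda$ is tame,
and for all $\lambda$ if the fibres have finite positive volume.
\end{cor}

\pf
Put $\psi=f_!\alpha$ and split $|Y|$ into three Borel sets. Where
$0<\psi<\infty$, apply Theorem \ref{thm:fubini} to $\alpha/\psi$ and
$\psi\lambda$.

Where $\psi=0$, we have $q_!a>0$ almost everywhere on $\{\lambda>0\}$. It
is therefore enough to consider the sets $E=\{\psi=0,\ q_!a>1/j\}$, which
have finite measure. Part 1 for $k\alpha$ and $1_E\lambda$ gives
$k\int_X1_E\alpha\lambda\leq\mu_\lambda(E)$ for all $k$, so the integral
vanishes.

On $E=\{\psi=\infty\}$, part 2 for $\alpha/k$ gives
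$\int_X1_E\alpha\lambda\geq k\mu_\lambda(E)$ for all $k$. If
$\mu_\lambda(E)>0$, both sides of the desired formula are infinite. If
$\mu_\lambda(E)=0$, then $E\cap\{\lambda>0\}$ is null, because $q_!a$ is
finite almost everywhere on it, and $E$ contributes to neither side.
\qed

\begin{rmk}
\upshape
Neither exception can be removed. Take $\lambda=1$ and a constant
$\alpha=t>0$ for the maps $\pt\to B\integers$ and $\pt\to B^2\integers$.
Their fibres are $\integers$ and $B\integers$, so the quotients are
$\infty/\infty$ and $0/0$. In each case $f_!\alpha$ is independent of $t$,
but $\int_X\alpha\lambda=t$.
\end{rmk}

\subsection{Spans}

Consider a span $X\stackrel{s}{\leftarrow}S\stackrel{t}{\to}Y$ of stacks,
where $t$ is a submersion equipped with a density $\kappa$. It defines an
operator from $[0,\infty]$-valued Borel functions on $|X|$ to those on
$|Y|$, by
\[
(Kh)(y)=\int_{|S_y|}h\circ s\ d\mu_\kappa .
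\]
Its composite with a span
$Y\stackrel{s'}{\leftarrow}S'\stackrel{t'}{\to}Z$ with density $\kappa'$
is $S''=S\times_YS'$, with the density $\kappa\kappa'$.

\begin{cor}
If $\kappa'$ is tame on each fibre of $t'$, the operator of the composite
span is $K'K$.
\end{cor}

\pf
By monotone convergence, we may take $h$ finite. The map $S''_z\to S'_z$
is a base change of $t$, so the fibre integral of $(h\circ s)\kappa$ along
it is $(Kh)\circ s'$. Now apply Corollary \ref{cor:fubini}.
\qed

Properness enters when we ask for smoothness. Call a stack of level $0$
{\bf proper} if it is Hausdorff. Call a stack $X$ of level $n$ proper if
it has a Hausdorff atlas $U$ such that $W=U\times_XU$ is proper of level
$n-1$, and compact subsets of $U\times U$ have quasi-compact preimages in
$|W|$. In level $1$, these are the stacks of proper Lie groupoids.

\begin{prop}
Every density on a proper stack $X$ is tame. Let $f:X\to M$ be a
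submersion to a Hausdorff manifold, and let $\alpha$ be a smooth density
along $f$ whose support is quasi-compact over each compact subset of $M$.
Then $f_!\alpha$ is finite and smooth, and it is positive at $m$ unless
$\alpha$ vanishes on $X_m$.
\end{prop}

\pf
This is clear in level $0$. In general, let $p:U\to X$ be as in the
definition, and let $a'$ be a smooth, compactly supported density along
$p$. By induction, applied to a projection $W\to U$, the function
$\phi'=p_!a'$ is finite and smooth, and positive precisely on the open set
$p(\{a'>0\})$. Countably many such sets cover $|X|$, so (\ref{eq:key})
shows that every density is tame.

Given a compact set $C\subseteq M$, choose $a'$ so that $\phi'>0$ on the
part of the support of $\alpha$ lying over $C$. Proposition
\ref{prop:cutoff} gives $(f_!\alpha)(m)=\int_{U_m}a'\alpha/\phi'$ for
$m\in C$. Over the interior of $C$, the integrand is smooth, and it
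vanishes outside the support of $a'$. It is positive somewhere on $U_m$
unless $\alpha$ vanishes on $X_m$.
\qed

\section{Integration over the orbit space}

In \cite{W}, the orbit space formula is proved by linearizing the groupoid
and discarding the singular orbits. For a general stack there is no
linearization, and the singular orbits need not form a null set. We will
use transversals instead.

Let $X^d$ be the Borel subset of $|X|$ on which $\dim\frakh_0=d$. A {\bf
transversal} for $X^d$ is a submersion $p:T\to X$, from a Hausdorff
manifold of dimension $d$, whose image contains $X^d$. To construct one,
pass through each point of an atlas over $X^d$ a small disc whose tangent
space at that point maps isomorphically to $\frakh_0$. Such a disc is a
submersion by (S2), and countably many of them suffice, since their images
are open and $|X|$ is second countable. We put $T'=p^{-1}(X^d)$, so that
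$T_tT\cong\frakh_0(p(t))$ for $t\in T'$. The sets $p^{-1}(x)$ for
$x\in X^d$ will be called orbits.

Let $\Omega_x=\pt\times_X\pt$ be the group of automorphisms of the point
$x$, as a sheaf.

\begin{lemma}\label{lem:isotropy}
Let $X$ have level $n\geq1$, and let $x\in X^d$.
\begin{enumerate}
\item $\Omega_x$ is a stack of level $n-1$, whose space $\frakh_k$ at the
identity is $\frakh_{k+1}(x)$.
\item The orbit $p^{-1}(x)$ is countable, and the fibre $T\times_X\pt$
over $x$ is the disjoint union of the $\Omega_{p(t)}$ for
$t\in p^{-1}(x)$. A density $a$ along $p$ restricts on $\Omega_{p(t)}$ to
the left-invariant density with value $a(t)$ at the identity.
\item The orbit relation on $T'$ is the union of the graphs over $T'$ of
countably many smooth maps from open subsets of $T$ to $T$.
\end{enumerate}
\end{lemma}

\pf
Consider the triangle $T_p\to TT\to p^*T_X$. At $t\in T'$, the second map
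is an isomorphism in degree $0$. Hence $H^0(T_p)\to T_tT$ vanishes, and
$H^{-k}(T_p)\cong\frakh_{k+1}(p(t))$ for $k\geq0$. It follows that the map
to $T$ from any atlas of $T\times_X\pt$ has zero differential, and so is
locally constant. Thus $T\times_X\pt$ is the disjoint union of its
countably many nonempty fibres over $T$. Each of them is a stack of level
$n-1$, and is identified with $\Omega_{p(t)}$ by choosing an isomorphism
from $p(t)$ to $x$. The action of $\Omega_x$ on $T\times_X\pt$ preserves
the projection to $T$, and therefore preserves $a$. This proves parts 1
and 2.

Let $R$ be an atlas of $T\times_XT$. Cover it by countably many charts
$O\times F$, with $F$ connected, in which the first map to $T$ is the
projection to $O$. By what we have just seen, the second map to $T$ is
constant on $\{t\}\times F$ for $t\in O\cap T'$. Its restrictions to one
slice $O\times\{z\}$ in each chart are the maps required in part 3.
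\qed

By part 3, the saturation of a Borel subset of $T'$ is Borel, and the
saturation of a null subset is null.

A Borel subset of $T'$ is a {\bf complete section} if it meets every orbit
at least once, and a {\bf partial section} if it meets every orbit at most
once. Suppose that $w$ assigns to each point $x$, invariantly, a
nonnegative density on $\frakh_0(x)$ or the value $\infty$, and that $w$
is Borel on transversals. Having chosen a transversal for each $d$, we
define
\[
\int_{|X|}w=\sum_d\ \inf\Big\{\int_\Sigma w\ :\ \Sigma\mbox{ a complete
section for }X^d\Big\}.
\]
If the orbit space is a manifold to which the transversals map by local
diffeomorphisms, this is the usual integral.

\begin{lemma}\label{lem:marker}
If $w$ is finite, then for each $\eps>0$ there are a complete section
$\Sigma$ and a partial section $\Sigma'\subseteq\Sigma$ with
$\int_{\Sigma\setminus\Sigma'}w\leq\eps$.
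\end{lemma}

\pf
Cover $T'$ by Borel sets $T_1,T_2,\dots$ on which $w$ has finite integral.
After removing from $T_j$ the saturations of the earlier sets, we may
suppose that each orbit meets exactly one $T_j$. Fix a Borel injection of
$T$ into the space of binary sequences. Let $\Sigma_{j,m}$ consist of
those $t\in T_j$ whose first $m$ digits are lexicographically least among
the points of $T_j$ in the same orbit. These sets are Borel by Lemma
\ref{lem:isotropy}. They decrease with $m$, and each meets every orbit
which meets $T_j$. Their intersection $\Sigma_{j,\infty}$ is a partial
section. Choose $m_j$ so that the integral of $w$ over
$\Sigma_{j,m_j}\setminus\Sigma_{j,\infty}$ is at most $2^{-j}\eps$, and
take unions over $j$.
\qed

Now let $\lambda$ be a density on $X$. At a point $x$, choose positive
densities $\alpha_k$ on $\frakh_k(x)$ for $k\geq1$, and write
\begin{equation}\label{eq:factor}
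\lambda(x)=\beta\,\alpha_1^{-1}\alpha_2\,\alpha_3^{-1}\cdots,
\end{equation}
where $\beta$ is a density on $\frakh_0(x)$. The product
$\alpha=\alpha_1\alpha_2^{-1}\cdots$ extends to a left-invariant density
on $\Omega_x$. Rescaling $\alpha$ rescales $\beta$ by the same factor, so
\[
w_\lambda(x)=\Big(\int_{\Omega_x}\alpha\Big)^{-1}\beta
\]
is independent of the choices and is invariant under isomorphisms of
points.

\begin{prop}\label{prop:orbit}
For any choice of transversals, $\int_X\lambda=\int_{|X|}w_\lambda$.
\end{prop}

\pf
Both sides are countably additive over Borel partitions of $|X|$, so we
may suppose that $\lambda$ vanishes outside $X^d$. By (\ref{eq:def}), we
may then replace $X$ by the open substack for which the transversal
$p:T\to X$ is an atlas. Let $(p,a)$ be admissible, and put
$v(t)=\int_{\Omega_{p(t)}}a(t)$ for $t\in T'$. By Lemma
\ref{lem:isotropy},
\[
(p_!a)(x)=\sum_{t\in p^{-1}(x)}v(t),\qquad w_\lambda=a\lambda/v .
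\]
The function $v$ is Borel. Indeed, it is the fibre integral, along the
first projection of $T\times_XT$, of $a$ times the indicator function of
the preimage of the diagonal of $T\times T$. Whether $v(t)$ is zero,
infinite, or neither depends only on $p(t)$, so we may treat these three
parts of $\{\lambda>0\}$ separately.

Where $v=\infty$, both sides vanish. Where $v=0$, we have $p_!a=0$ and
$w_\lambda=\infty$. If this part is null, both sides vanish. If it is not,
both sides are infinite, since a complete section cannot meet it in a null
set.

Suppose, then, that $0<v<\infty$ wherever $\lambda>0$. For a Borel set
$\Sigma\subseteq T'$, let $a_\Sigma$ be $1_\Sigma a/v$ on $\{\lambda>0\}$
and zero elsewhere. Then $a_\Sigma\lambda=1_\Sigma w_\lambda$, and on
$\{\lambda>0\}$ the function $p_!a_\Sigma$ counts the points of $\Sigma$
in each orbit. Proposition \ref{prop:cutoff} gives
\[
\int_{\Sigma'}w_\lambda\leq\int_X\lambda\leq\int_\Sigma w_\lambda
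\]
for every partial section $\Sigma'$ and complete section $\Sigma$. Lemma
\ref{lem:marker} finishes the proof.
\qed

It remains to compute the volume of $\Omega_x$. By Lemma
\ref{lem:isotropy}, the iterated loop sheaves $\Omega^k_x$ are group
stacks. Their orbit spaces are the {\bf homotopy groups}
$\pi_k(X,x)=|\Omega_x^k|$.

\begin{lemma}\label{lem:group}
Let $H$ be a group stack, $\Gamma=|H|$, and $\alpha$ a positive
left-invariant density on the spaces $\frakh_0$ of $H$. If $\Gamma$ is
Hausdorff, it is a Lie group with tangent space $\frakh_0$ at the
identity, and $\int_\Gamma\alpha$ is its Haar volume. Otherwise,
$\int_\Gamma\alpha=0$.
\end{lemma}

\pf
The dimension of $\frakh_0$ is constant, so a transversal $p:T\to H$ is an
atlas and $T'=T$. The group operations lift locally to smooth maps on $T$,
so $\Gamma$ is a topological group. Fix $t_e$ in the countable set
$P=p^{-1}(e)$, taking an isolated point of $P$ if there is one. Near any
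point $(t_0,t_0)$, the map $(t,t')\mapsto p(t)^{-1}p(t')$ lifts to a
smooth map $\delta$ into $T$ with $\delta(t_0,t_0)=t_e$. Since translations
are equivalences, $\delta(t,\cdot)$ is a local diffeomorphism. Two points
$t,t'$ near $t_0$ lie in the same orbit exactly when $\delta(t,t')\in P$.
Also $\delta(t,t)=t_e$ near $t_0$, since this map is continuous and has
countable range.

If $t_e$ is isolated in $P$, it follows that the open map $T\to\Gamma$ is
locally injective. The resulting charts are smoothly compatible by Lemma
\ref{lem:isotropy}. They make $\Gamma$ a Lie group, which is automatically
Hausdorff, and $\int_\Gamma\alpha$ is the ordinary integral.

If $P$ has no isolated point, it is not closed, by Baire's theorem, so
$\Gamma$ is not Hausdorff. Choose $t_j\to t_e$ in $P\setminus\{t_e\}$, and
define $\tau_j$ near $t_0$ by $\delta(t,\tau_j(t))=t_j$. These maps
preserve orbits, have no fixed points, and converge to the identity in the
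$C^1$ topology. If $t_0$ is a Lebesgue density point of a Borel set
$\Sigma'$, then $\Sigma'$ meets $\tau_j(\Sigma')$ for large $j$. Hence
every partial section is null, and Lemma \ref{lem:marker} gives
$\int_\Gamma\alpha=0$.
\qed

Accordingly, let $\vol_{\alpha_k}(\pi_k(X,x))$ denote the Haar volume if
$\pi_k(X,x)$ is Hausdorff, and $0$ if it is not. It is finite and positive
exactly when $\pi_k(X,x)$ is a compact Lie group.

\begin{thm}\label{thm:orbit}
Let $X$ be any stack of level $n$, and let $\lambda$ be any density on
$X$, factored at each point as in (\ref{eq:factor}). Then
\[
\int_X\lambda=\int_{x\in|X|}\ \prod_{k=1}^n
\vol_{\alpha_k}\big(\pi_k(X,x)\big)^{(-1)^k}\beta .
\]
If some of the factors are $0$ or $\infty$, the product is to be read as
the one among them with the largest $k$.
\end{thm}

\pf
Let $v_k$ be the volume of $\Omega_x^k$ for the left-invariant density
$\alpha_k\alpha_{k+1}^{-1}\cdots$. Since $\Omega_x^n$ is a manifold,
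$\Omega_x^{n+1}$ is a point, and $v_{n+1}=1$. By homogeneity, the
integrand in Proposition \ref{prop:orbit} for $\Omega_x^k$ is the
left-invariant extension of $\alpha_k/v_{k+1}$. That proposition and Lemma
\ref{lem:group} give
\[
v_k=\begin{cases}
\vol_{\alpha_k}(\pi_k(X,x))/v_{k+1}&\mbox{if }0<v_{k+1}<\infty,\\
1/v_{k+1}&\mbox{otherwise.}
\end{cases}
\]
Thus $1/v_1$ is the product in the statement, read as indicated. Since
$w_\lambda=\beta/v_1$, the theorem follows from Proposition
\ref{prop:orbit} for $X$.
\qed

The rule for the degenerate factors is not a matter of choice, in view of
the uniqueness in Theorem \ref{thm:fubini}.

\section{Lie groupoids and other examples}

For the atlas $p:G_0\to G_0//G$, the fibre over $y$ is $r^{-1}(y)$. A
density $a$ along $p$ is a density on the fibres of $A$, and its
restriction to $r^{-1}(y)$ is $a_r$. Theorems \ref{thm:main} and
\ref{thm:orbit} therefore specialize as follows.

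\begin{cor}\label{cor:groupoid}
Let $G\arrows G_0$ be any Lie groupoid, and let $\lambda=a^{-1}b$ be
invariant, with $a>0$ and $\int_{G_0}b<\infty$. Then
(\ref{eq:weinstein}) holds, and its value is a Morita invariant of
$(G,\lambda)$.
\end{cor}

The condition on $b$ cannot be omitted. For the translation action of
$\integers$ on $\reals$, with $a=1$ and $b=|dx|$, the left hand side of
(\ref{eq:weinstein}) is $0$, although the stack is a circle of length $1$.

\subsection{Stable points}

Suppose that $G_0$ is Hausdorff. Call $y\in G_0$ {\bf stable} if
$l:r^{-1}(y)\to G_0$ is a proper map. Equivalently, $G_y$ is compact and
the orbit of $y$ is a closed embedded submanifold.

\begin{thm}\label{thm:stable}
If $\lambda$ is continuous, then $\mu_\lambda$ is $\sigma$-finite. A Borel
subset of $G_0/G$ has positive measure exactly when the stable points over
it at which $\lambda>0$ form a set of positive Lebesgue measure.
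\end{thm}

\pf
We may choose a continuous admissible $a$. The function
$\phi(y)=\int_{r^{-1}(y)}a_r$ is positive, so $\mu_\lambda=\nu/\phi$ is
$\sigma$-finite. It remains to show that $\{\phi<\infty\}$ agrees with the
set of stable points up to a $b$-null set.

Suppose that $\phi(y)<\infty$, and let $g_j\in r^{-1}(y)$ satisfy
$l(g_j)\to z$. Let $C$ be a compact neighborhood, within a chart of $G$,
of the unit at $z$. For large $j$, the sets $C\cap r^{-1}(l(g_j))$ have
$a_r$-measure bounded away from $0$. So do their right translates by
$g_j$, which lie in the finite measure space $r^{-1}(y)$. Some $h$
therefore belongs to infinitely many of these translates. Passing to a
subsequence, we have $h=c_jg_j$ with $c_j\to c$ in $C$, and then
$g_j\to c^{-1}h$. Thus $y$ is stable.

Conversely, let $a'$ be continuous and compactly supported. Then
$\phi'=p_!a'$ is finite at every stable point. By (\ref{eq:key}), $\rho$
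vanishes $\nu$-almost everywhere on $\{\phi=\infty,\ \phi'<\infty\}$, so
the integral of $a'\lambda$ over this set is zero. Letting the sets
$\{a'>0\}$ exhaust $G_0$, we see that the stable points with $\phi=\infty$
form a $b$-null set.
\qed

\begin{ex}
\upshape
The adjoint action of $SL(2,\reals)$ is not proper, but it has the
canonical invariant density described in \cite[Section 5.1]{W}. The stable
points are the nonzero elliptic elements. The measure of the whole adjoint
stack is therefore carried by the open set to which the action is
restricted in \cite{W}. For an irrational rotation of the circle, no point
is stable, and the volume is $0$.
\end{ex}

\begin{ex}
\upshape
In general, the volume cannot be found by restricting to an open set over
which the groupoid is proper. Let $K\subset[0,1]$ be a closed, nowhere
dense set of positive measure, and let $G$ be the open subgroupoid
$(\reals\times\{0\})\cup((\reals\setminus K)\times\integers)$ of the
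bundle of groups $\reals\times\integers\arrows\reals$. It is not proper
over any nonempty open set. The set of stable points is $K$, and the
volume for $\lambda=|dx|$ is the measure of $K$.
\end{ex}

\subsection{Circle-valued cochains}

Let $L$ be a finite cell complex of dimension $n$, and put
$\torus=\reals/\integers$. By the Dold--Kan correspondence, the complex
$C^0(L;\torus)\to\cdots\to C^n(L;\torus)$ defines a Lie $n$-groupoid with
objects $C^n(L;\torus)$. Its stack $X$ has orbit space $H^n(L;\torus)$ and
homotopy groups $\pi_k=H^{n-k}(L;\torus)$. Let $\lambda$ be the
alternating product of the Haar probability densities on the groups of
cochains. The fibres of the atlas $C^n(L;\torus)\to X$ are presented by
the same complex with its last term removed, so (\ref{eq:def}) and
induction give $\int_X\lambda=1$. Theorem \ref{thm:orbit} then says that
\[
\prod_{i=0}^n\vol\big(H^i(L;\torus)\big)^{(-1)^i}=1
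\]
for any densities on the spaces $H^i(L;\reals)$ whose alternating product
corresponds to $\lambda$. The identity component of $H^i(L;\torus)$ is the
quotient of $H^i(L;\reals)$ by the integral lattice, and its group of
components is the torsion subgroup of $H^{i+1}(L;\integers)$. The equality
of our two volume formulas is thus, in this case, the classical expression
for Reidemeister torsion in terms of covolumes and orders of torsion
subgroups \cite{Ch}.

\end{document}
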